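# The connective KO-theory of K(ℤ/2,n): the E₂ page for all n, and the Hurewicz image modulo decomposables

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $K_n=K(\mathbb Z/2,n)$ and $\mathbb F=\mathbb F_2$. Let $A$ be the subalgebra of the Steenrod algebra generated by $Sq^1$ and $Sq^2$. The Adams spectral sequence for $ko_*(K_n)$ has $E_2=\mathrm{Ext}_A(H^*K_n,\mathbb F)$.

**Previous work.** Davis and Wilson [DW1] determined the $A$-module $H^*K_2$ and its $E_2$ page. Davis [D1] then found the differentials and extensions for $n=2$. For $n\ge3$ I know of no determination of the $E_2$ page beyond low degrees; see [W, DW2] for such calculations.

The motivating problem asks which dual Stiefel–Whitney classes $\bar w_c$ can be nonzero on a closed Spin $N$-manifold. Let $S(N)$ be the largest such $c$. The paper [DW2] bounds $S(N)$ and gives values for $N\le23$ and $N=32,33$. Davis settled the case $c=N-2$ in [D1] and extended the work on $S(N)$ in [D2].

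**What is new.** Theorem A determines the $A$-module $H^*K_n$, and hence the $E_2$ page, for every $n\ge2$ in all degrees. Theorem B determines, for every $n\geq 2$, the filtration-zero line of $E_\infty$ modulo decomposables. I do not determine the remaining differentials.

### Notation

Put $Q_0=Sq^1$ and $Q_1=Sq^3+Sq^2Sq^1$. Write $\simeq$ for isomorphism up to free summands. Let $\Omega$ be the augmentation ideal of $A$, and let $J=\Sigma^{-2}A/ASq^3$. For $p_0\equiv p_1 \pmod 2$ and $\varepsilon\in\mathbb Z/2$, set
$$L(p_0,p_1,\varepsilon)=\Sigma^{p_0-s}\,\Omega^{\otimes s}\otimes J^{\otimes\varepsilon},\qquad s=(p_1-p_0)/2 .$$
This stably invertible module has one-dimensional $Q_i$-homology, in degree $p_i$. The three parameters add under tensor product. Put $G=L(4,2,1)$.

Let $B=\mathbb F[h,c_0,t_1,t_2,\dots]$, where $|h|=4$, $|c_0|=2$ and $|t_j|=1$. Write $c_j=t_j^2$ for $j\ge1$. Make $B$ an $A$-algebra by
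$$Sq^1t_{j+1}=c_j\quad(j\ge0),\qquad Sq^2c_0=h,$$
with $Sq^1$ and $Sq^2$ otherwise zero on generators. Give $h$ and $c_0$ weight $1$, and give $t_{j+1}$ weight $2^j$. Let $T_j$ be the weight $2^j$ part of $B/(h)$. It is stably the module $\Sigma^{-2^{j+4}}M_{j+4}$ of [DW1].

Let $\alpha(i)$ be the binary digit sum of $i$, and $\nu(i)$ its $2$-adic valuation. For $d\ge2$ put $\delta=\lfloor d/2\rfloor$. For even $d$ define
$$\mathcal B(d)=\big(\mathbb F\oplus L(2d+1,2d+5,\delta)\big)\otimes\bigoplus_{i\ge0}L(2di,2di,\delta i)\otimes\Big(\mathbb F\oplus\bigoplus_{i\ge1}\Sigma^{(4d+8)i}\,T_{\nu(i)}\otimes G^{\otimes(\alpha(i)-1)}\Big),$$
a tensor product of three factors. For odd $d$ define
$$\mathcal B(d)=\big(\mathbb F\oplus L(2d+7,2d+5,\delta)\big)\otimes\bigoplus_{i\ge0}L\big(2(d+3)i,\ 2(d-1)i+2\alpha(i),\ \delta i\big).$$

For a sequence $R=(r_0,r_1,\dots)$ of nonnegative integers with sum $n$, write
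$$[R]=Sq(r_1,r_2,\dots)\,\iota_n\in H^{|R|}K_n,\qquad |R|=\sum 2^ir_i,$$
using the Milnor basis. These *monomials* form a basis of the space $F(n)$ of primitives. Let $\mathcal X_n$ be the set of monomials with $r_0\ge2$ and $r_1,r_2$ even.

**Theorem A.** *For every $n\ge2$,*
$$H^*K_n\simeq\bigotimes_{x\in\mathcal X_n}\mathcal B(|x|).$$
*Put $V=\Sigma^{-1}T_0$ and $Y=A/AQ_1$. The tensor product is expanded by the rules*
$$T_j\otimes T_l\simeq T_j\otimes\big(L(2^{l+2},2,0)\oplus L(2^{l+2}-1,2l+1,1)\big)\qquad(l\ge\max(j,1)),$$
$$V^{\otimes3}\cong\Sigma V\oplus\Sigma V\oplus Y,\qquad Y\otimes V\cong Y\oplus\Sigma Y .$$
*Thus $H^*K_n$ is stably an explicit direct sum of modules $L(p_0,p_1,\varepsilon)\otimes X$, where $X$ is $\mathbb F$, $T_j$, $V\otimes V$ or $Y$.*

For $n=2$ there is one block, $\mathcal B(2)$, and this is the splitting theorem of [DW1]. For $n=3$ the theorem reads
$$H^*K_3\simeq\mathcal B(3)\otimes\bigotimes_{j\ge3}\mathcal B(2^j+2).$$
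The blocks play the role of Cartan's elementary complexes in integral homology. Section 4 reads off the $E_2$ page.

Call a mod 2 cohomology class *null* if it vanishes on the Hurewicz image of $ko$-homology. Call $[R]$ *essential* if $4\mid r_1$, $2\mid r_2$, and one of the following holds:

1. $r_0\ge4$;
2. $r_0\in\{2,3\}$ and $r_3$ is even;
3. $r_0\in\{0,1\}$ and $r_j,r_{j+1},r_{j+2}$ are even, where $j\ge1$ is least with $r_j\ne0$.

**Theorem B.** *For $n\ge2$, the null elements of $F(n)$ are exactly the sums of inessential monomials. Equivalently, the image of $ko_*(K_n)$ in the indecomposables of $H_*(K_n;\mathbb F)$ is spanned by the duals of the essential monomials.*

**Corollary C.**

(a) *For $k\ge2$, some closed Spin $N$-manifold has $\bar w_{N-k}\ne0$ if and only if $F(k)$ contains an essential monomial of degree $N$.*

(b) *If $m\ge1$ and $0\le b\le7$, then $S(8m+b)=8m-\alpha(m)-e$, where*
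$$e=\begin{cases}
2& b\le1\text{ and }m/2^{\nu(m)}\equiv3\pmod 4,\\
1& b\le1\text{ and }m/2^{\nu(m)}\equiv1\pmod 4,\\
1& b\in\{2,3\}\text{ and }m\text{ odd},\\
0&\text{otherwise.}\end{cases}$$

I have not compared (b) with the full text of [D2], and claim no priority for values of $S(N)$ obtained there. Formula (b) agrees with the table in [DW2] except at $N=12$; see Section 7.

## 2. Margolis homology

Modules are bounded below and of finite type. We use two standard results.

- A map is a stable equivalence if and only if it induces isomorphisms on $Q_0$- and $Q_1$-homology [AM].
- A finite module whose two homologies are one-dimensional is stably some $L(p_0,p_1,\varepsilon)$ [AP].

Let $P_X$ denote the Poincaré series of $X$, and put $\mathbf i=\sqrt{-1}$. Since $P_A(\mathbf i)=0$ and $P_\Omega(\mathbf i)=P_J(\mathbf i)=-1$, the parameter $\varepsilon$ is determined by
$$P_L(\mathbf i)=(-1)^\varepsilon\,\mathbf i^{(p_0+p_1)/2}.\tag{1}$$
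In $A$ we have $Q_0Q_1=Sq^2Sq^2=Sq^3Sq^1$. The top class is $\tau=Sq^2Q_0Q_1$.

Fix $n\ge2$ and put $H=H^*K_n$. This algebra is polynomial on the monomials with $r_0\ge1$, which we call *generators* (Serre's theorem; see [DW2, Proposition 2.1]).

Sending $\iota_n$ to the product of $n$ variables of degree one embeds $F(n)$ in a polynomial ring. It sends $[R]$ to the monomial symmetric function with $r_i$ exponents equal to $2^i$. Put $\sigma y=Sq^{|y|-1}y$, and read symbols with a negative entry as zero. The embedding gives
$$\begin{gathered}
[R]^2=[0,R],\qquad \sigma[a,R]=[1,a-1,R],\\
Q_0[a,b,c,R]=(b+1)[a-1,b+1,c,R],\\
Q_1[a,b,c,R]=(c+1)[a-1,b,c+1,R],\\
Sq^2[a,b,c,R]=\tbinom{b+2}{2}[a-2,b+2,c,R]+(c+1)[a,b-1,c+1,R].
\end{gathered}\tag{2}$$

For $4\mid b$ and $2\mid c$, put
$$\langle a,b,c,R\rangle=[a,b,c,R]+[a+2,b-3,c+1,R].$$
The second term lies in the image of $Q_0Q_1$. By (2),
$$\begin{aligned}
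Sq^k\langle a,b,c,R\rangle&=[a-k,b+k,c,R]\qquad(k=1,2,3),\\
\tau\langle a,b,c,R\rangle&=[a-4,b+3,c+1,R].
\end{aligned}\tag{3}$$
For $a\le3$ this element therefore defines a map from a suspension of the cyclic module $C_a$ below.

| module | stable type | $Q_0$-class | $Q_1$-class |
|---|---|---|---|
| $C_0=\mathbb F$ | $L(0,0,0)$ | $1$ | $1$ |
| $C_1=A/ASq^2$ | $L(3,1,1)$ | $Sq^2Sq^1$ | $Sq^1$ |
| $C_2=A/ASq^3$ | $L(2,2,1)$ | $Sq^2$ | $Sq^2$ |
| $C_3=A/A\tau$ | $L(5,3,0)$ | $Sq^2Sq^3$ | $Sq^3$ |

For any class $x$, write
$$q=Q_1x,\qquad m=x\,Sq^1x,\qquad s=x\,Sq^2x.$$
Then
$$Sq^2Sq^3m=q^2+Q_0Q_1s,\qquad \tau s=(Q_0Q_1x)^2.\tag{4}$$
Indeed, the Cartan formula gives $Sq^3m=q\,Sq^1x+x\,Q_0q$. It then shows that $Sq^2Sq^3m+q^2$ and $Q_0Q_1s$ both equal
$$x\cdot\tau x+Sq^1x\cdot Sq^2Sq^3x+Sq^2x\cdot Q_0q+Sq^3x\cdot q .$$
Applying $Sq^2$ to the first identity gives the second.

For $x=[a,b,c,R]\in\mathcal X_n$, note that $|x|\equiv a\pmod4$ and $\sigma q=[1,a-2,b,c+1,R]$. In the next lemma, $\Lambda$ denotes the span of square-free monomials. The notation $w\sim y$ means that $w$ is any cycle congruent to $y$ modulo decomposables and boundaries.

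**Lemma 1.** *Multiplication identifies the $Q_i$-homology of $H$ with the tensor product, over $x=[a,b,c,R]\in\mathcal X_n$, of the following spaces.*

- *$Q_0$, $a$ even:* $\mathbb F[x^2]\otimes\Lambda(w)$, with $w\sim[1,a-2,b+1,c,R]$.
- *$Q_0$, $a$ odd:* $\mathbb F[q^2]\otimes\Lambda(w)$, with $w\sim[1,a-3,b+1,c+1,R]$.
- *$Q_1$, $a$ even:* $\mathbb F[x^2]\otimes\Lambda\big((\sigma^jq)^2:j\ge1\big)\otimes\Lambda(u,\xi)$, with $u\sim\sigma q$ and $\xi\sim\sigma^2q$.
- *$Q_1$, $a$ odd:* $\Lambda\big((\sigma^jx)^2:j\ge0\big)\otimes\Lambda(u)$, with $u\sim\sigma q$.

*Proof.* Let $Q=Q_i$. Among the generators with $r_{i+1}$ even, let $\mathcal Y_1$ consist of those with $r_0\ge2$, and $\mathcal Y_0$ of those with $r_0=1$. By (2), $Q$ maps $\mathcal Y_1$ bijectively onto the generators with $r_{i+1}$ odd, and maps $\mathcal Y_0$ to squares.

The subalgebra generated by $\mathcal Y_1$, $Q\mathcal Y_1$ and the squares of $\mathcal Y_0$ has homology
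$$S=\mathbb F[y^2:y\in\mathcal Y_0\cup\mathcal Y_1].$$
The algebra $H$ is free over this subalgebra on the square-free products of elements of $\mathcal Y_0$. Filtering by the length of these products gives a spectral sequence. Its first page is the Koszul complex over $S$ on the classes of $Qy$, for $y\in\mathcal Y_0$.

The *type* of a generator is $(r_0,r_1,r_2)$ mod 2.

For $Q_0$, the elements of $\mathcal Y_0$ are the $\sigma g$ with $g$ a generator of type $1{*}{*}$, and $Q_0\sigma g=g^2$. For type $10*$ these squares are distinct generators of $S$. For type $11*$ they are zero in $S$. So the Koszul homology is $\bar S\otimes\Lambda(\mathcal Y')$, where
$$\bar S=\mathbb F[g^2:\text{type }00*],\qquad \mathcal Y'=\{\sigma g:\text{type }11*\}.$$

For $Q_1$, the elements of $\mathcal Y_0$ are of two kinds:

- $[1,r_0,r_1-1,r_2,\dots]$, with boundary $g^2$, for $g=[r_0,r_1,\dots]$ of type ${*}1{*}$;
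- $\sigma^2g$, with boundary $g^4$, for $g$ of type $1{*}{*}$.

These boundaries vanish in $S$ when $g$ has type ${*}{*}1$. The $g^2$ of type ${*}10$ and the $g^4$ of type $100$ form a regular sequence. The $g^4$ of type $110$ are redundant. So the Koszul homology is $\bar S\otimes\Lambda(\mathcal Y')$, where now
$$\bar S=\mathbb F[g^2:\text{type }000]\otimes\Lambda(g^2:\text{type }100),$$
$$\mathcal Y'=\{[1,*,\text{even},\text{odd},\dots]\}\cup\{[1,0,\text{even},\text{even},\text{odd},\dots]\}.$$

In both cases, each $y\in\mathcal Y'$ satisfies $Qy=(Qz)^{2^k}$ for some generator $z$ and some $k\ge1$. The cycle $y+z(Qz)^{2^k-1}$ represents the corresponding exterior generator. Hence the spectral sequence collapses, and the homology is free over $\bar S$ on the square-free products of these cycles.

All squares in the homology lie in $\bar S$. So its quotient by the positive-degree part of $\bar S$ is an exterior algebra. The indecomposables of this exterior algebra are detected in the $Q$-homology of the indecomposables of $H$. Any cycles $\sim y$ are therefore also exterior generators, and their square-free products also form an $\bar S$-basis.

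It remains to index the answer by $\mathcal X_n$. This is immediate except for the generators of type $100$. Those with $r_0\ge3$ are the odd-degree $x\in\mathcal X_n$. Each one with $r_0=1$ is $\sigma g$ for a unique generator $g$, which has smaller degree and type $100$ or $101$. The generators of type $101$ are the $Q_1x$ with $x\in\mathcal X_n$ of even degree. This gives the stated list. ∎

## 3. Construction of the blocks

Let $D=Q_0+Q_1$, an inhomogeneous derivation with $D^2=0$.

**Lemma 2.** *Let $X$ be a module in which every nonzero $Q_0$-homology class is represented by the lowest-degree term of a $D$-cycle. Let $C$ be a suspension of $C_1$ or $C_3$, with $Q_1$-class $y$ as in the table, and let $f:C\to X$ be a map. Suppose that $f(y)\equiv\zeta \pmod{DX}$, where $\zeta$ is homogeneous and $|\zeta|-|y|\in\{2,6,10,\dots\}$.*

*Then $f$ extends to a finite module $L\supseteq C$ with $P_L(\mathbf i)=P_C(\mathbf i)$, whose $Q_1$-homology is spanned by $y$ and whose $Q_0$-homology is spanned by one class mapping to $[\zeta]$.*

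*Proof.* First, the lowest term of any nonzero $Dg$ lies in $Q_0X$. Let $g_0$ be the lowest term of $g$. If $Q_0g_0\ne0$, this is the lowest term of $Dg$. Otherwise $g_0$ is the lowest term of a $D$-cycle, and subtracting that cycle raises the lowest degree of $g$. This can happen only finitely often.

We now enlarge $C$ in stages. At each stage the module $L$ has a class $z$ which spans its $Q_0$-homology, is killed by $Sq^1$ and $Sq^2$, and satisfies $z\equiv y\pmod{DL}$. Initially $z=Sq^2y$.

We have $f(z)+\zeta\in DX$. If $|z|=|\zeta|$, the first paragraph gives $[f(z)]=[\zeta]$, and we stop. If $|z|<|\zeta|$, it gives $f(z)\in Sq^1X$. Then $f$ extends over
$$L'=(L\oplus Ag)/A(Sq^1g+z).$$
The quotient $L'/L$ is a suspension of $A/ASq^1$, with basis $g$, $Sq^2g$, $Sq^3g$ and $z'=Sq^2Sq^3g$. It is $Q_1$-acyclic, its $Q_0$-homology is spanned by $g$ and $z'$, and its Poincaré series vanishes at $\mathbf i$. In $L'$ we have $Sq^1z'=Sq^2z'=0$ and $D(g+Sq^2g)=z+z'$. So we may continue with $z'$, whose degree is $|z|+4$. ∎

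### The algebra B

In $B$ we have $Q_0t_{j+1}=c_j$, $Q_1t_1=h$ and $Q_1t_{j+2}=c_j^2$. The Koszul argument of Lemma 1 shows that the $Q_0$-homology is $\mathbb F[h]$ and the $Q_1$-homology is $\Lambda(c_0,c_1,\dots)$.

Write $B_i$ for the part of weight $i$. The exact sequence
$$0\to\Sigma^4B_{2^j-1}\xrightarrow{\,h\,}B_{2^j}\to T_j\to0\tag{5}$$
shows that $T_j$ is $Q_0$-acyclic, with $Q_1$-homology spanned by $c_j$ and $t_1c_0\cdots c_{j-1}$.

The element $t_{j+1}$ generates a copy of $G=\Sigma C_1$, with $Q_1$-class $c_j$. Since $Dt_1=c_0+h$ and $Dt_{j+2}=c_{j+1}+c_j^2$, we have $c_j\equiv h^{2^j}\pmod{DB}$. Lemma 2 and (1) now identify $B_{2^j}$. Multiplication $\bigotimes_{j<l}B_{2^j}\to B_{2^l-1}$ is an isomorphism on both homologies. We obtain, for $l\geq1$,
$$B_1=G,\qquad B_{2^l}\simeq L(2^{l+2},2,0),\qquad B_{2^l-1}\simeq L(2^{l+2}-4,2l,1).\tag{6}$$

### Even blocks

Let $x=[a,b,c,R]\in\mathcal X_n$ have even degree $d$, and let $q,m,s$ be as in (4). We map each factor of $\mathcal B(d)$ to $H$.

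*First factor.* Put $w=[1,a-2,b+1,c,R]+m$. Both terms have $Sq^1$ equal to $(Sq^1x)^2$, and $Sq^2$ kills the first. So by (4),
$$Sq^1w=0,\qquad z:=Sq^2Sq^3w=q^2+Q_0Q_1s .$$
The class $z$ is killed by $Sq^1$ and $Sq^2$. Define $u$ as follows.

- If $a\equiv2\pmod4$, put $u=\langle1,a-2,b,c+1,R\rangle+Sq^2Sq^1s$. Then $Sq^1u=z$ and $Sq^2u=0$.
- If $a\equiv0\pmod4$, put $\tilde u=\langle3,a-4,b,c+1,R\rangle+Sq^1s$ and $u=Sq^2\tilde u$. Then $Sq^3\tilde u=z$.

Consider the module presented by $w$ and $u$ (respectively $\tilde u$) with these relations. It contains $\Sigma^{2d+1}A/ASq^1$, with quotient $\Sigma^{2d+5}\mathbb F$ (respectively $\Sigma^{2d+5}J$). Its $Q_0$-class is $w$ and its $Q_1$-class is $u\sim\sigma q$. By (1) it is $L(2d+1,2d+5,\delta)$. Note also that
$$D(w+Sq^2w+u)=0.\tag{7}$$

*Second factor.* Use $\langle0,a,b,c,R\rangle$ if $4\mid a$, and $\langle2,a-2,b,c,R\rangle$ otherwise. This gives a map $L(2d,2d,\delta)\to H$ sending both homology classes to $[x^2]$. Its tensor powers realize $\mathbb F[x^2]$.

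*Third factor.* By (2), there is a map of $A$-algebras $\phi:B\to H$ with
$$\phi(h)=q^4,\qquad\phi(c_0)=(\sigma q)^2,\qquad\phi(t_j)=\sigma^{j+1}q .$$
It raises degrees by $(4d+8)i$ in weight $i$.

We have $\tau(wu)=Sq^2Sq^3(wz)=z^2$. Applying (4) to $s$ gives $\tau(s\,Sq^2s)=(Q_0Q_1s)^2$. Therefore
$$q^4=\tau\omega,\qquad\text{where }\omega=wu+s\,Sq^2s .$$
Let $Ae$ be free on a generator of weight $1$ and degree $-2$, and form
$$\tilde T=(B\oplus B\otimes Ae)\big/\{\beta h+\beta\otimes\tau e:\beta\in B\}.$$
The kernel of $\tilde T\to B/(h)$ is the free module $B\otimes Ae$. So the weight $2^j$ part $\tilde T_j$ is stably $T_j$.

Extend $\phi$ to $\tilde T$ by $\beta\otimes\theta e\mapsto\phi(\beta)\,\theta\omega$. The $Q_1$-cycle $t_1+Sq^2Sq^1e$ maps to a cycle $\xi\sim\sigma^2q$. The two $Q_1$-classes of $\tilde T_j$ thus map to $\phi(c_j)$ and $\xi\,\phi(c_0\cdots c_{j-1})$.

Write $i=2^j+\sum_{l\in I}2^l$, with every $l\in I$ greater than $j$. Multiplying the map on $\tilde T_j$ by the maps on $At_{l+1}\cong G$, for $l\in I$, gives
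$$\Sigma^{(4d+8)i}\,\tilde T_j\otimes G^{\otimes|I|}\to H .$$
The source is $Q_0$-acyclic. As $i\ge1$ varies, the $Q_1$-classes give every nonconstant square-free monomial in $\xi,\phi(c_0),\phi(c_1),\dots$ exactly once.

### Odd blocks

Let $x=[a,b,c,R]\in\mathcal X_n$ have odd degree $d$.

*First factor.* There are two cases.

- If $a\equiv1\pmod4$, put $g=\langle4,a-5,b,c+1,R\rangle+s$. By (3) and (4), $\tau g=0$. So $g$ defines a map $\Sigma^{2d+2}C_3\to H$.
- If $a\equiv3\pmod4$, put $g=\langle2,a-3,b,c+1,R\rangle+Sq^2s+Sq^3m$. By (3) and (4), $Sq^2g=0$. So $g$ defines a map $\Sigma^{2d+4}C_1\to H$.

In both cases the source is $L(2d+7,2d+5,\delta)$. Its $Q_1$-class maps to some $u\sim\sigma q$. Its $Q_0$-class maps to some $w\sim[1,a-3,b+1,c+1,R]$ with $Dw=0$.

Squares are $D$-cycles. So Lemma 1, (7) and the previous sentence show that $H$ satisfies the hypothesis of Lemma 2.

*Second factor.* For a monomial $y$ of odd degree, (2) gives $D\sigma y=y^2+(Q_0y)^2$. Also $D(x\,Dx)=(Q_0x)^2+q^2$. Hence, modulo $DH$,
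$$x^2\equiv q^2,\qquad(\sigma^{j+1}x)^2\equiv(\sigma^jx)^4,\qquad\text{and so}\qquad(\sigma^jx)^2\equiv q^{2^{j+1}}.$$

The class $(\sigma^jx)^2$ is the image of the $Q_1$-class of a suspension of $C_1$ or $C_3$, whose generator maps to:

- $\sigma^{j+1}x$, if $j\ge1$;
- $\langle1,a-1,b,c,R\rangle$, if $j=0$ and $a\equiv1\pmod 4$;
- $\langle3,a-3,b,c,R\rangle$, if $j=0$ and $a\equiv3\pmod 4$.

Only the last case uses $C_3$. Lemma 2 and (1) give a map
$$L\big(2^{j+1}(d+3),\ 2^{j+1}(d-1)+2,\ 2^j\delta\big)\to H$$
with $Q_0$-class $q^{2^{j+1}}$ and $Q_1$-class $(\sigma^jx)^2$. Multiplying these maps over the binary digits of $i$ gives the $i$th summand of the second factor.

### The splitting

Multiply all these maps together. The modules used for $\mathcal B(d)$ have finite type and, apart from the summand $\mathbb F$, lie in degrees at least $2d-3$. Thus $\bigotimes_x\mathcal B(|x|)$ has finite type. By the Künneth formula and Lemma 1, its map to $H$ is an isomorphism on both homologies. This proves the first assertion of Theorem A.

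## 4. Tensor products and the E₂ page

Work in the stable category, with shift $[1]=\Omega^{-1}\otimes-$. Write $\mathrm{Ext}^{s,t}(X)=[\Omega^s\otimes X,\Sigma^t\mathbb F]$. The charts of $\mathbb F$ and $J$ for $s\geq0$ are the standard Adams charts of $ko$ and $\Sigma^{-4}ko\langle2\rangle$. In particular,
$$\mathrm{Ext}^{s,s}(J)=\mathbb F\quad(s\ge1),\qquad\mathrm{Ext}^{s,s+1}(\mathbb F)=0\quad(s\ge2).\tag{8}$$

By (5) and (6), $T_l\simeq B_{2^l}\otimes\mathrm{Cone}(f_l)$, where
$$f_l:\lambda_l=L(0,2l+2,1)\to\mathbb F$$
is an isomorphism on $Q_0$-homology. By (8), $f_l$ is the only nonzero such map. Since $h_0:L(0,2,0)\to\mathbb F$ is also a $Q_0$-isomorphism, $f_l=h_0^{l-j}f_j$ for $l\ge j$.

Let $C=\mathrm{Cone}(f_j)$. The map $f_j\otimes C:\lambda_j\otimes C\to C$ vanishes on $\lambda_j\otimes\mathbb F$. So it factors through a map $g:\lambda_j^{\otimes2}[1]\to C$.

The composite of $g$ with $C\to\lambda_j[1]$ is an element of $[\lambda_j,\mathbb F]=\{0,f_j\}$ annihilated by $f_j$. It is zero because $f_j^2\ne0$. Hence $g$ lifts to a class
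$$\eta\in[\lambda_j^{\otimes2}[1],\mathbb F]=\mathrm{Ext}^{2j+1,2j+2}(\mathbb F).$$
It follows that $f_l\otimes C$ factors through $h_0^{l-j}\eta$. By (8) this vanishes when $l\ge1$. Thus $\mathrm{Cone}(f_l)\otimes C\simeq C\oplus(\lambda_l[1]\otimes C)$, which is the first product rule.

The cyclic group of order three acts on $V^{\otimes3}$. Its invariants form a summand isomorphic to $Y$. The complement is $Q_0$-acyclic and has dimension two in each of degrees $1$ and $2$, so it is $\Sigma V\oplus\Sigma V$. Finally, $Y\otimes V\cong A\otimes_{\Lambda(Q_1)}V\cong Y\oplus\Sigma Y$. This completes the proof of Theorem A. ∎

**Reading off $E_2$.** Use coordinates $(t-s,s)$ and allow negative $s$. The chart of $L(p_0,p_1,\varepsilon)\otimes X$ is that of $J^{\otimes\varepsilon}\otimes X$, moved right by $p_0$ and down by $(p_1-p_0)/2$. The required charts are as follows.

- The charts of $\mathbb F$ and $J$ extend to $s<0$ by the Tate duality $(k,s)\leftrightarrow(-5-k,-1-s)$.
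- For $Q_0$-acyclic $X$, the chart has period $(8,4)$. Tensoring with $J$ moves it left by $4$ and down by $2$ [DW1, §3].
- The charts of the $T_j$ are listed in [DW1, §3].
- The chart of $Y$ has one class at each $(2k,k)$.
- The sequence $\Sigma V\to V\otimes V\to V$ has connecting map $h_0$. So one period of the chart of $V\otimes V$ has two classes at each of $(2,1)$ and $(3,2)$, and one at each of $(0,0)$, $(1,0)$, $(1,1)$, $(4,2)$, $(4,3)$ and $(5,3)$.

The $E_2$ page is the sum of the parts $s\ge0$ of these charts, together with the filtration-zero classes of the free summands. The number of the latter in each degree is determined by
$$\sum_{s,t}(-1)^s\dim E_2^{s,t}\,z^t=\frac{\prod_{r_0\ge1}(1-z^{|R|})^{-1}}{(1+z)(1+z^2)(1+z^3)},$$
where the product runs over the generators $[R]$ of $H$.

## 5. Sums of essential monomials are not null

Null classes form a subspace preserved by pullback. They include the images of $Sq^1$ and $Sq^2$. By [ABP], $ko$ is a $2$-local summand of $MSpin$ carrying the Thom class. So a class is null exactly when it vanishes on all closed Spin manifolds mapping to the space.

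A *family* over a finite complex $M$ is a stable map $\varphi:\Sigma^kM_+\to ko\wedge K_n$. Let $U\in H^0ko$ be the generator, and put $\varphi^\sharp y=\varphi^*(U\otimes y)\in H^{|y|-k}M$. The map $\varphi^\sharp$ is $A$-linear. It preserves null classes, because $\varphi$ induces a map $ko_*(M)\to ko_{*+k}(K_n)$.

**Lemma 3.** *Let $y\in H^dK_n$.*

(a) *If $\tau y\ne0$, then $y$ is not null.*

(b) *If $Q_0Q_1y\ne0$ and $\iota\in H^eM$, there is a family with $k=d-2-e$ and $\varphi^\sharp y=Sq^2\iota$.*

*Proof.* Since $A$ is a Frobenius algebra, $A$-maps $\tilde H^*K_n\to\Sigma^rA$ correspond to functionals on $H^{r+6}K_n$. Inducing to the Steenrod algebra $\mathcal A$ gives a map $H^*(ko\wedge K_n)\to\Sigma^r\mathcal A$. By Margolis's theorem [M], every such map is realized by a map $\Sigma^rH\mathbb F\to ko\wedge K_n$.

For (a), take $r=d$ and a functional nonzero on $\tau y$. Then $y$ maps to the generator. For (b), take $r=d-2$ and a functional nonzero on $Q_0Q_1y$. Then $y$ maps to $Sq^2$, the only nonzero element of $A$ in degree $2$. Compose with $\iota$. ∎

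The next lemma is a parametrized form of the classical symmetric square.

**Lemma 4.** *If $\varphi$ is a family with $4\mid k$, there is a family $\psi:\Sigma^{2k}M_+\to ko\wedge K_n$ such that $\psi^\sharp(y^2)=(\varphi^\sharp y)^2$ for all $y\in F(n)$.*

*Proof.* Factor $\varphi$ through $ko\wedge X$, for a finite pointed simplicial complex $X\to K_n$. Regard it as a map to $ko\wedge X_+$ with $\varphi^\sharp1=0$. Let $\pi=\mathbb Z/2$ act on $W=(X\times X)/\Delta$ by interchange. This is a finite $\pi$-complex, free away from the base point.

The Borel transfer $\mathrm{tr}(\iota_n\times1)\in H^n_\pi(X\times X)$ restricts to zero on $\Delta$. So it lifts to a relative class, given by a map $f:W/\pi\to K_n$.

Transfer commutes with Steenrod operations. Hence $f^*y$ lifts $\mathrm{tr}(y\times1)$ for every $y\in F(n)$. By the projection formula,
$$(f^*y)^2=f^*y\cdot\mathrm{tr}(y\times1)=\mathrm{tr}(\beta),$$
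where $\beta\in\tilde H^*W$ restricts to $y^2\times1+y\times y$ on $X\times X$.

Let $\lambda$ be the sign representation. The diagonal of $M$, the map $\varphi\wedge\varphi$ and the $E_\infty$ multiplication of $ko$ give a Borel equivariant map
$$S^{k+k\lambda}\wedge M_+\to ko\wedge W .$$
The virtual representation $k\lambda$ is Spin. So the $ko$ Thom isomorphism converts this into a map $\Sigma^{2k}M_+\to(ko\wedge W)^{h\pi}$.

Since $W$ is finite and free, the norm identifies the target with $ko\wedge W/\pi$. Under this identification the forgetful map to $ko\wedge W$ is the transfer. Compose with $f$ to obtain $\psi$. Then
$$\psi^\sharp(y^2)=\varphi^\sharp(y^2)\,\varphi^\sharp(1)+(\varphi^\sharp y)^2=(\varphi^\sharp y)^2.\qquad∎$$

Taking $M$ to be a point gives:
$$\text{if }y\in F(n)\text{ is not null and }4\text{ divides }|y|,\text{ then }y^2\text{ is not null.}\tag{9}$$

By [DW2, Theorem 1.5], some Spin manifold $M^8$ has $\bar w_6\ne0$. Since $\chi(Sq^6)\iota_2=\iota_2^4$, it has a class $a\in H^2$ with $a^4\ne0$. By (9), some Spin manifold $M^{16}$ has a class $b\in H^2$ with $b^8\ne0$.

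**Lemma 5.** *Let $y\in F(n)$ have even degree $d$, with $Q_0Q_1y\ne0$.*

(a) *If $j\ge1$ and $8\mid2^jd$, then $y^{2^j}$ is not null.*

(b) *If $d\equiv2\pmod4$ and $Sq^2p=y^2$, then $p$ is not null.*

*Proof.* In each case we apply Lemma 3(b) with $4\mid k$, followed by Lemma 4.

(a) If $4\mid d$, take $M=M^8$ and $\iota=a$. Then $y^2$ maps to $a^4$, which is not null. If $d\equiv2\pmod4$, take $M=M^8\times M^{16}$ and $\iota=ab$, and apply Lemma 4 twice. Then $y^4$ maps to $(Sq^2\iota)^4=a^4b^8$, which is not null. The higher powers follow from (9).

(b) Take $M=\mathbb CP^2\times\mathbb CP^4$, with generators $a,b$, and $\iota=ab$. Then
$$Sq^2\psi^\sharp p=(Sq^2\iota)^2=a^2b^4.$$
The Wu class $v_2(M)$ is $a+b$. So $\psi^\sharp p$ is nonzero on a smooth hypersurface of bidegree $(1,1)$, and this hypersurface is Spin. ∎

Now let $p$ be a nonzero homogeneous sum of essential monomials. Each has $r_0\equiv|p|\pmod8$. If some monomial has $r_0\ge4$, then $\tau p\ne0$ by (3), and Lemma 3(a) applies.

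Otherwise all the monomials have the same $r_0\le3$. The map $\Sigma K_{n-1}\to K_n$ sends $[r_0,R]$ to the suspension of $[r_0-1,R]$. If $r_0$ is $1$ or $3$, then $n\ge3$ and the resulting monomials are essential. This leaves two cases.

*Case $r_0=2$.* Replace each $[2,b,c,R]$ by $\langle2,b,c,R\rangle$, which changes $p$ by a null class. Then $Sq^2p=y^2$, where $y=\sum[b+2,c,R]$ is a nonempty sum of elements of $\mathcal X_n$ of degree $\equiv2\pmod4$. By (2), $Q_0Q_1y\ne0$. Lemma 5(b) applies.

*Case $r_0=0$.* Write $p=y^{2^j}$ with $j$ maximal. Then $y$ is a nonempty sum of even-degree elements of $\mathcal X_n$, plus a square. So $Q_0Q_1y\ne0$, and Lemma 5(a) applies.

In every case $p$ is not null.

## 6. Inessential monomials are null

**Lemma 6.** *If $d\equiv1\pmod4$, there is a stable operation $\theta$ such that $\iota_d\,Sq^2\iota_d+\theta\iota_d$ is null.*

*Proof.* Put $Z=\Sigma^dH\mathbb F$, with fundamental class $\iota$, and let $\epsilon:\Sigma^\infty K_d\to Z$ be the canonical map. The Hurewicz map $ko_*Z\to H_*Z$ is injective. It therefore suffices to show that $\iota_dSq^2\iota_d$ vanishes on every $\beta\in ko_{2d+2}K_d$ with $\epsilon_*\beta=0$.

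The diagonal of $K_d$ gives a map $\Sigma^\infty K_d\to(Z\wedge Z)^{h\pi}$. Its composite to $(Z\wedge Z)^{t\pi}$ factors through $\epsilon$. This holds because the Tate diagonal is natural in spectra and is induced by the space diagonal on suspension spectra [NS, §§III.1, IV.3].

By the norm cofibre sequence, the image of $\beta$ in $ko_*(Z\wedge Z)$ is the transfer of a class in $ko_*(D_2Z)$, where $D_2Z=(Z\wedge Z)_{h\pi}$. So it suffices to show that $\mathrm{tr}(\iota\otimes Sq^2\iota)\in H^*D_2Z$ is null.

Let $P$ be the external square, and let $t$ generate $H^1B\pi$. The standard formula for Steenrod operations on $P$ is
$$Sq^2P\iota=\tbinom d2t^2P\iota+P(Sq^1\iota)+\mathrm{tr}(\iota\otimes Sq^2\iota).$$
The left side is null, and $\binom d2$ is even. The class $P(Sq^1\iota)$ has an integral lift, since $Sq^1\iota$ has an integral lift of even degree. As $D_2Z$ is rationally trivial, this class is null too. Hence the transfer term is null. ∎

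**Lemma 7.** *If $n\ge2$ and $y\in H^*K_n$ has even degree, then $\sigma^jQ_1y$ is null for all $j\ge0$.*

*Proof.* Let $\mathcal F$ be the $E_\infty$ $ku$-algebra of maps $K_{n+}\to ku$, and let $v\in\pi_2ku$ be the Bott class. Then $\pi_{-*}(\mathcal F/(2,v))=H^*K_n$. Every $ku$-module $Z$ has an exact sequence
$$\pi_{i-2}(Z/2)\xrightarrow{v}\pi_i(Z/2)\to\pi_i(Z/(2,v))\xrightarrow{\partial}\pi_{i-3}(Z/2)\xrightarrow{v}\cdots,$$
and $\partial$ followed by reduction is $Q_1$.

Call a class $x\in H^NK_n$, with $N$ odd, *good* if $\partial x$ is the reduction of a class $b\in ku^{N+3}K_n$ which is either zero or the square of an even-degree class. The class $Q_1y$ is good, with $b=0$. We show that every good $x$ is null and that $\sigma x$ is again good.

*Step 1: a universal module.* Let $Z$ be the $ku$-module with cells $b,a,x$ in degrees $-N-3$, $-N-1$ and $-N$, where $x$ is attached by $2a-vb$.

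Since $v\,\partial x=0$, the class $vb\in\pi_*\mathcal F$ is divisible by $2$. So $b$ extends to a map $Z\to\mathcal F$. The top cell goes to a class $x'$ with $\partial x'=\partial x$. The difference $x-x'$ lifts to $\pi_*(\mathcal F/2)$, and is therefore realized by a map from the Moore module $Z/b$. Adding this map, we may assume $x'=x$. The image of the middle cell is then a class $a\in ku^{N+1}K_n$ lifting the integral Bockstein of $x$.

*Step 2: $x$ is null.* Since $K_n$ is rationally trivial, each $\beta\in ku_NK_n$ is the Bockstein of some $\tilde\beta\in\widetilde{ku}_{N+1}(K_n;\mathbb Q/\mathbb Z)$. Computed in ordinary homology, the pairing $\langle a,\tilde\beta\rangle\in\mathbb Q/\mathbb Z$ equals $\frac12\langle x,\beta\rangle$. Computed in periodic K-theory it is zero, because $\widetilde{KU}^*(K_n)=0$ for $n\ge2$ [AH]. So $x$ vanishes on $ku$-homology, and hence on $ko$-homology.

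*Step 3: the possible values of $\partial\sigma x$.* Consider the extended square $E=(Z\wedge_{ku}Z)_{h\pi}$ and its map to $\mathcal F$. We use the standard description of the homology of extended squares [BMMS]. Regrade $E$ so that $b^2$ has degree $0$, and abbreviate $e_i\otimes c\otimes c$ to $e_ic$. In degrees $0$, $2$ and $4$, the groups $\pi_*(E/(2,v))$ have bases
$$\{b^2\},\qquad\{ab,\ e_2b\},\qquad\{a^2,\ e_4b\}.$$
The class $e_1x$ has degree $7$ and maps to $\sigma x$.

By the complex Thom isomorphism, the even cell $b$ contributes $ku\wedge\mathbb RP^\infty_+$. So $Q_1e_4b=e_1b\ne0$. Also $e_2b$ lifts to a class $\kappa\in\pi_2(E/2)$, coming from the generator of the reduced group $(ku/2)_2(\mathbb RP^2)=\mathbb F$.

The exact sequence now shows that $\pi_4(E/2)$ is spanned by $a^2$, $v\kappa$, $vab$ and $v^2b^2$. The last two vanish because $vb=2a$. Hence $\partial\sigma x$ is a linear combination of $a^2$ and the image of $v\kappa$. To prove that $\sigma x$ is good, it remains to show that this image is zero.

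*Step 4: $v\kappa$ maps to zero.* This is clear if $b=0$. Suppose $b=c^2$ with $|c|$ even. The image of $\kappa$ is obtained by evaluating the total square $P(b)=P(c)^2\in ku^*(K_n\times\mathbb RP^2)$ on the generator above. Write $P(c)=c^2+\rho$, where $\rho$ vanishes on $K_n\times\{*\}$. Then
$$P(b)=c^4+2c^2\rho+\rho^2 .$$
The first two terms evaluate to zero. The reduced diagonal of $\mathbb RP^2$ factors through $S^1\wedge S^1$. So the last term gives a multiple of $z^2$, where $z\in ku^{\mathrm{odd}}K_n$ is obtained by restricting $\rho$ to $K_n\times S^1$.

In the extended square of an odd cell, $Q_1e_3z=z^2$, and $z^2$ is the bottom class. So the reduction of $z^2$ mod $2$ lies in the image of $\partial$, and is killed by $v$. ∎

Now let $[R]$ be inessential. By (2), it lies in $Sq^1F(n)+Sq^2F(n)$ unless $4\mid r_1$ and $2\mid r_2$. Assume these divisibilities. Then $r_0\le3$.

*Case $r_0=0$.* Write $[R]=g^{2^j}$, with $j\ge1$ and $g=[a,b,c,\dots]$ a generator. One of $a,b,c$ is odd. If $b$ or $c$ is odd, then $g$ is a $Q_0$- or $Q_1$-boundary. If $a$ is odd, then $g^2=Q_0\sigma g$. Powers of boundaries are boundaries, so $[R]$ is null.

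*Case $r_0=1$.* Let $a=r_j$ be the first nonzero entry after $r_0$, followed by $b$ and $c$. One of the following holds:

- $a$ is odd, so $j\geq3$, and $[R]=\sigma^{j-2}[1,0,a,b,\dots]$;
- $b$ is odd, and $[R]=\sigma^{j-1}[1,a,b,\dots]$;
- $a$ is even and $c$ is odd, and $[R]=\sigma^j[a+1,b,c,\dots]$.

Each monomial on the right is a $Q_1$-boundary of odd degree. Lemma 7 applies.

*Case $r_0\in\{2,3\}$.* Here $r_3$ is odd. Put
$$x=[r_1+5,r_2,r_3-1,r_4,\dots],\qquad p=[4,r_1,r_2,r_3,\dots].$$
Both lie in $F(n')$, where $n'=n+4-r_0$, and $|x|\equiv1\pmod4$. By Lemma 6, $x\,Sq^2x+\theta x$ is null. By Lemma 3(a) it is killed by $\tau$. So (2), (3) and (4) give
$$\tau\theta x=(Q_0Q_1x)^2=\tau p .$$

The degree of $p$ is $4$ mod $8$. In this degree, $F(n')$ modulo the images of $Sq^1$ and $Sq^2$ is spanned by the monomials $[a,b,c,\dots]$ with $4\mid b$, $2\mid c$ and $a\equiv4\pmod8$. By (3), $\tau$ is injective on their span. Hence $\theta x+p$ is null, and so is $x\,Sq^2x+p$.

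Restrict along $\Sigma^{4-r_0}K_n\to K_{n'}$. The product term vanishes, and $p$ becomes the suspension of $[R]$. Thus $[R]$ is null.

Together with Section 5, this proves Theorem B. ∎

The last case extends the relation $Sq^3v_{4k}=0$ on Spin $(8k+2)$-manifolds, due to Wilson [W] and also proved by Landweber and Stong [LS].

## 7. Dual Stiefel–Whitney classes

*Proof of Corollary C.* On a closed $N$-manifold, $\bar w_{N-k}\,y=\chi(Sq^{N-k})y$ for $y\in H^k$. So, as in [DW2], $\bar w_{N-k}$ can be nonzero on a Spin manifold exactly when $\chi(Sq^{N-k})\iota_k$ is not null. By Milnor's formula, this class is the sum of all monomials of degree $N$ in $F(k)$. Theorem B gives (a).

For $k\le1$ and $N\geq8$ the class is zero or in the image of $Sq^1$. So for (b) we must minimize $k=\sum r_i$ over the essential sequences of degree $8m+b$. Such a sequence has $r_0=b+8i$. If $i\ge1$, then
$$k\ge b+8i+\alpha(m-i)\ge b+\alpha(m)+7 .$$
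If $i=0$, then $k=b+\alpha(m)+e$, where $e$ is the number of carries needed to convert $(r_1,r_2,\dots)$ into the binary expansion of $8m$.

- If $b\ge4$, or if $b\in\{2,3\}$ and $m$ is even, the binary expansion is essential. The minimum is $e=0$.
- If $b\in\{2,3\}$ and $m$ is odd, the binary expansion is inessential. Replacing $(r_2,r_3)=(0,1)$ by $(2,0)$ gives $e=1$.
- If $b\le1$, the first nonzero $r_j$ with $j\geq1$ is even, so $e\ge1$. Equality forces $(r_j,r_{j+1},r_{j+2})=(2,0,0)$, followed by binary digits. This is possible exactly when $m/2^{\nu(m)}\equiv1\pmod4$. Otherwise $(2,2,0)$ gives $e=2$. ∎

**Dimension 12.** The corollary gives $S(12)=7$, whereas [DW2, Theorem 1.5] lists $6$. The value $7$ can be checked without Theorem B. We have $\chi(Sq^7)=Sq^4Sq^2Sq^1$ and $\tau=Sq^5Sq^1$, so the Adem relations give
$$\tau\,\chi(Sq^7)\iota_5=Sq^9Sq^3Sq^1\iota_5=(Sq^3Sq^1\iota_5)^2\ne0 .$$
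Thus $\chi(Sq^7)\iota_5$ generates a free $A$-module, and it is not null by Lemma 3(a). The chart for $K_5$ in [DW2] has two filtration-zero classes in degree $12$, and only one of them supports the differential found there. The proofs above use only the entry $N=8$ of that table.
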